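# A short proof of nonexplosion and absence of arbitrage for competing Brownian particles with splits and mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karatzas and Sarantsev [*Ann. Appl. Probab.* **26** (2016) 1329–1361] introduced a rank-based equity market in which a company is broken up when its market weight reaches a threshold, and smaller companies merge at random times. They proved that this diverse market does not explode and admits no relative arbitrage. We give a short proof of both results. It applies Itô's formula to a bounded function of the market weights which falls by one at every split and is unchanged by mergers. The argument yields a Gaussian tail for the number of companies, and needs no hypothesis on the merger rates or on the ordering of the drifts.

## 1. Introduction

In Stochastic Portfolio Theory, an equity market is called *diverse* when the share of total capitalization held by its largest company stays bounded away from one. With a fixed number of companies and a bounded, uniformly nondegenerate covariance structure, diversity makes it possible to outperform the market portfolio; see [5, 6].

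Strong and Fouque [10] showed that this conclusion can fail when diversity is enforced by breaking up large companies. They kept the number of companies constant by pairing each breakup with a merger. Karatzas and Sarantsev [7] let the two kinds of event occur separately, in a market driven by the competing Brownian particles of [2]. The number of companies is then random and has no a priori bound. For the general theory of markets of changing dimension, see [4, 9]; for a rank-based model with entry and exit, see [1].

The main results of [7] are that their model does not explode and admits no relative arbitrage. Both rest on a tail estimate for the number of companies. To obtain it, the authors compare the top market weight, after a time change, with a reflected Brownian motion. They deduce that two consecutive splits are unlikely when mergers are frequent, enumerate the possible positions of such pairs, and treat the remaining paths by large deviations. We know of no other proof.

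Here we count the splits directly. Let $\varphi$ be a smooth function which equals one at the threshold and vanishes at every weight that a split or merger can produce. The sum of $\varphi$ over the market weights lies in $[0,1]$, loses one unit at each split, and ignores mergers. Between events its drift and volatility are bounded, *independently of the number of companies*. The number of splits is therefore at most a linear function of time plus a martingale with bounded volatility, and the required estimate follows.

The idea of excluding an accumulation of regulatory events by means of a bounded $C^2$ function of the weights is due to Strong and Fouque [10, Section 3.4], in fixed dimension. What we add is a choice of function for which the dimension and the mergers both drop out. The passage from exponential moments to absence of arbitrage through Novikov's condition follows [7]. No result of [7] or [10] is used in the proofs.

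### 1.1. Preview

Section 2 describes the model and states the two theorems. Section 3 gives the formal construction, and Section 4 the proofs. The Appendix, which is not needed for the results of [7], extends both theorems to arbitrary merger rules.

## 2. Informal construction and main results

### 2.1. Description of the model

At time $t$ there are $\mathcal N(t)\ge2$ companies, with capitalizations $X_i(t)>0$ and market weights

$$
\mu_i(t)=\frac{X_i(t)}{X_1(t)+\cdots+X_{\mathcal N(t)}(t)} .
$$

While $N$ companies are present, the logarithm of the $k$th largest capitalization has drift $g_{Nk}$ and volatility $\sigma_{Nk}$. Ties in rank are resolved by index. Fix $\delta\in(0,1/2)$. The motion is interrupted by two kinds of *event*.

* **Splits.** When a weight equals $1-\delta$, that company is divided in proportions $\xi$ and $1-\xi$. Here $\xi$ is drawn independently from a given distribution $F$.
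* **Mergers.** An exponential clock of rate $\lambda_N\in[0,\infty)$ is restarted after every event, with $\lambda_2=0$. When it rings, two companies are drawn from a distribution that may depend on the current state. They merge if their combined weight is below $1-\delta$; otherwise the merger is suppressed.

Events preserve the total capitalization, so they leave the weights of the companies not involved unchanged. The model is *free of explosions* if almost surely every bounded time interval contains only finitely many events.

### 2.2. Portfolios and wealth processes

A *portfolio* is a progressively measurable process $\pi(t)=(\pi_1(t),\dots,\pi_{\mathcal N(t)}(t))$ whose components are bounded in absolute value by a constant $K_\pi$. Wealth not invested in stocks earns no interest. The wealth process $V^\pi$ starts at $1$, does not jump at events, and between events satisfies

$$
\frac{dV^\pi(t)}{V^\pi(t)}=\sum_{i=1}^{\mathcal N(t)}\pi_i(t)\,\frac{dX_i(t)}{X_i(t)} . \tag{2.1}
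$$

In [7] portfolios must also follow rules for carrying weights across events. We do not impose these, which only enlarges the class.

A portfolio $\pi$ is an *arbitrage relative to* a portfolio $\rho$ over $[0,T]$ if

$$
\mathbf P\big(V^\pi(T)\ge V^\rho(T)\big)=1,\qquad \mathbf P\big(V^\pi(T)>V^\rho(T)\big)>0 .
$$

### 2.3. Main results

**Assumption A.** There are constants $\bar g,\underline\sigma,\bar\sigma$ such that $|g_{Nk}|\le\bar g$ and $0<\underline\sigma\le\sigma_{Nk}\le\bar\sigma$ for all $N$ and $k$.

**Assumption B.** The distribution $F$ is supported on $[1/2,1-\varepsilon_0]$ for some $\varepsilon_0\in(0,1/2)$.

**Assumption C.** We have $\delta<1/3$, and the top-ranked company is never drawn for a merger.

**Theorem 2.1.** *Under Assumptions A–C, the model is free of explosions for every initial state.*

**Theorem 2.2.** *Under Assumptions A–C, no portfolio is an arbitrage relative to another over any finite horizon $[0,T]$.*

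**Remark.** These statements contain Theorems 2.1 and 2.2 of [7]. That paper assumes A, B, and the special case of C in which $\delta<1/6$ and the pair is uniform among the companies below the top. It further requires $g_{N1}\le\min_{k\ge2}g_{Nk}$, and $\lambda_N\asymp cN^\alpha$ for some $\alpha>0$. We need neither condition.

## 3. Formal construction

### 3.1. Fixed number of companies

For $N\ge2$, consider the system

$$
dY_i(t)=g_{N,k_i(t)}\,dt+\sigma_{N,k_i(t)}\,dW_i(t),\qquad i=1,\dots,N, \tag{3.1}
$$

where $k_i(t)$ is the rank of $Y_i(t)$ and the $W_i$ are independent Brownian motions. The coefficients are constant on each of finitely many polyhedra, and the diffusion matrix is nonsingular. By [3], such a system has a weak solution, unique in law, from every starting point.

### 3.2. The main model

We proceed in stages, as in [7]. Take independent random variables $E_m,\xi_m,U_m$, $m\ge0$, which are respectively standard exponential, distributed according to $F$, and uniform on $[0,1]$. Let $T_0=0$, and let $x_0\in(0,\infty)^{N_0}$ be the initial state.

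Suppose that $T_m<\infty$ and $x_m\in(0,\infty)^{N_m}$ have been defined. Run a solution $Y^m$ of (3.1) with $N=N_m$ from $\log x_m$. Given $x_m$, this solution and its noise are independent of the earlier stages and of all the variables $E,\xi,U$. Let $\tau_m$ be the first time at which a weight of $\exp Y^m$ equals $1-\delta$. Put $\eta_m=E_m/\lambda_{N_m}$, which is infinite if the rate is zero. Define

$$
T_{m+1}=T_m+(\tau_m\wedge\eta_m),\qquad X(t)=\exp Y^m(t-T_m)\quad\text{for } T_m<t\le T_{m+1}.
$$

If $T_{m+1}=\infty$, all later event times are infinite. Otherwise $x_{m+1}$ is obtained from the final state of the stage. If $\tau_m\le\eta_m$, we perform a split with proportion $\xi_m$. If $\tau_m>\eta_m$, we attempt to merge a pair drawn by means of $U_m$. The companies are then renumbered by any fixed rule. Freedom from explosions means that $T_\star:=\lim_m T_m$ is almost surely infinite.

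Extend the noise of each stage to an infinite sequence of independent Brownian motions, and paste the increments together to obtain $W_1,W_2,\dots$ on $[0,T_\star)$. Let $\mathbb G$ be the usual augmentation of the filtration which knows all the $E,\xi,U$ at time zero and reveals $X$ and the $W_i$ as time passes. Portfolios may be progressively measurable for $\mathbb G$, which contains the filtration of $X$ used in [7].

The $T_m$ are $\mathbb G$-stopping times. By the independence of the stages and optional stopping, the $W_i(\cdot\wedge T_m)$ are orthogonal continuous $\mathbb G$-martingales, each with quadratic variation $t\wedge T_m$. During each stage,

$$
\frac{dX_i}{X_i}=\alpha_i\,dt+\sigma_i\,dW_i,\qquad |\alpha_i|\le a:=\bar g+\frac{\bar\sigma^2}{2},\qquad \underline\sigma\le\sigma_i\le\bar\sigma . \tag{3.2}
$$

Here $\sigma_i(t)=\sigma_{Nk}$ and $\alpha_i(t)=g_{Nk}+\sigma_{Nk}^2/2$, where $N=\mathcal N(t)$ and $k$ is the current rank of company $i$. Sums over companies will always run from $1$ to $\mathcal N(t)$. Up to time $T_m$ they have at most $N_0+m$ terms.

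## 4. Proofs

### 4.1. Gaussian tail

Write $\mathcal N^*(T)=\sup\{N_m: T_m\le T\}$.

**Proposition 4.1.** *Under Assumptions A–C there are constants $A,B>0$, depending only on $\bar g,\bar\sigma,\delta,\varepsilon_0$, such that*

$$
\mathbf P(T_m\le T)\le\exp\Big(-\frac{(m-N_0-2BT)^2}{8AT}\Big) \tag{4.1}
$$

*for all $T>0$ and all integers $m\ge N_0+2BT$. Consequently,*

$$
\mathbf E\big[\exp\big(c\,\mathcal N^*(T)\big)\big]<\infty\qquad\text{for all } c,T>0. \tag{4.2}
$$

Theorem 2.1 follows by letting $m\to\infty$ in (4.1), since $\{T_\star\le T\}\subseteq\{T_m\le T\}$ for every $m$.

### 4.2. Preliminary estimates

Set

$$
r=\max\{2/3,\ (1-\delta)(1-\varepsilon_0)\}<1-\delta .
$$

Choose a $C^2$ function $\varphi:[0,1]\to[0,1]$ with $\varphi=0$ on $[0,r]$ and $\varphi(1-\delta)=1$. Let $K$ bound $|\varphi'|$ and $|\varphi''|$. For a state $x$ with weights $\mu_1,\dots,\mu_N$, define

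$$
\Phi(x)=\sum_i\varphi(\mu_i).
$$

Because $r\ge1/2$, *at most one weight exceeds $r$*. In particular, $0\le\Phi\le1$.

**Lemma 4.2.** *During each stage, $d\Phi(X)=b\,dt+dM$. Here $M(\cdot\wedge T_m)$ is a continuous martingale starting at zero for every $m$, and*

$$
|b|\le B:=K\big(2a+\tfrac32\bar\sigma^2\big),\qquad d\langle M\rangle\le A\,dt,\qquad A:=K^2\bar\sigma^2 .
$$

*Proof.* By (3.2) and Itô's formula,

$$
d\mu_i=\mu_i\Big(\alpha_i-\sum_j\mu_j\alpha_j-\mu_i\sigma_i^2+\sum_j\mu_j^2\sigma_j^2\Big)dt+\mu_i\Big(\sigma_i\,dW_i-\sum_j\mu_j\sigma_j\,dW_j\Big).
$$

The weights sum to one, so the drift is at most $2a+\bar\sigma^2$ in absolute value. For the same reason,

$$
\frac{d\langle\mu_i\rangle}{dt}=\mu_i^2\Big((1-\mu_i)^2\sigma_i^2+\sum_{j\ne i}\mu_j^2\sigma_j^2\Big)\le2\bar\sigma^2\mu_i^2(1-\mu_i)^2\le\bar\sigma^2 .
$$

Now

$$
d\Phi(X)=\sum_i\Big(\varphi'(\mu_i)\,d\mu_i+\tfrac12\varphi''(\mu_i)\,d\langle\mu_i\rangle\Big).
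$$

Let $b$ be the drift of this expression, and let $M$ be its stochastic-integral part, accumulated over the stages. Both $\varphi'$ and $\varphi''$ vanish on $[0,r]$, so at each time at most one index $i$ contributes. The bounds follow. ∎

**Lemma 4.3.** *Every split lowers $\Phi$ by exactly one. No merger is suppressed, and mergers leave $\Phi$ unchanged.*

*Proof.* Just before a split, one weight is $1-\delta$ and the others are at most $\delta\le r$, so $\Phi=1$. The two new weights are at most $(1-\varepsilon_0)(1-\delta)\le r$, so afterwards $\Phi=0$.

Suppose companies $i$ and $j$ are drawn for a merger, and let $\mu_{(1)}$ be the top weight. By Assumption C,

$$
\mu_i+\mu_j\le\min\{2\mu_{(1)},\,1-\mu_{(1)}\}\le2/3\le r<1-\delta .
$$

The merger therefore takes place, and $\varphi$ vanishes at $\mu_i$, $\mu_j$ and $\mu_i+\mu_j$. ∎

We also recall the exponential martingale inequality. If $L$ is a continuous local martingale with $L(0)=0$ and $\langle L\rangle(T)\le v$ for a constant $v>0$, then

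$$
\mathbf P\Big(\max_{t\le T}L(t)\ge u\Big)\le e^{-u^2/(2v)},\qquad u\ge0. \tag{4.3}
$$

Indeed, take $c=u/v$. The positive supermartingale $\exp(cL-c^2\langle L\rangle/2)$ starts at $1$ and reaches $e^{u^2/(2v)}$ on this event, so the maximal inequality applies.

### 4.3. The proof of Proposition 4.1

Work on the event $\{T_m\le T\}$, and let $S_m$ be the number of splits among the first $m$ events. Adding up the changes of $\Phi$ given by Lemmas 4.2 and 4.3, we obtain

$$
S_m=\Phi(x_0)-\Phi(x_m)+\int_0^{T_m}b(t)\,dt+M(T_m)\le1+BT+M(T_m). \tag{4.4}
$$

The other $m-S_m$ events are completed mergers. Hence $2\le N_m=N_0+S_m-(m-S_m)$, and so

$$
m\le N_0-2+2S_m\le N_0+2BT+2M(T_m).
$$

Thus $\{T_m\le T\}$ is contained in $\{M(T\wedge T_m)\ge(m-N_0-2BT)/2\}$. Applying (4.3) to $M(\cdot\wedge T_m)$ with $v=AT$ gives (4.1).

Finally, let $J$ be the number of events in $[0,T]$. Then $\mathcal N^*(T)\le N_0+J$ and $\mathbf P(J\ge m)=\mathbf P(T_m\le T)$. So (4.1) implies (4.2). ∎

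### 4.4. The proof of Theorem 2.2

We use Novikov's criterion [8, Proposition 3.5.12]. It states that if $L$ is a continuous local martingale with $L(0)=0$ and $\mathbf E\exp(\langle L\rangle(T)/2)<\infty$ for all $T$, then $\mathcal E(L)=\exp(L-\langle L\rangle/2)$ is a martingale.

Let $h=(h_i)$ be progressively measurable, with all $|h_i|$ bounded by a constant $H$. Since $T_m\to\infty$, the process

$$
L^h=\int_0^\cdot\sum_i h_i\,dW_i
$$

is a continuous local martingale on $[0,\infty)$. It satisfies $\langle L^h\rangle(T)\le H^2T\,\mathcal N^*(T)$. By (4.2) and Novikov's criterion, $\mathcal E(L^h)$ is a martingale.

Put $\theta_i=\alpha_i/\sigma_i$, so that $|\theta_i|\le a/\underline\sigma$, and let $Z=\mathcal E(L^{-\theta})>0$. For any portfolio $\pi$, the product rule together with (2.1) and (3.2) gives

$$
\frac{d(ZV^\pi)}{ZV^\pi}=\sum_i\pi_i(\alpha_i-\sigma_i\theta_i)\,dt+\sum_i(\pi_i\sigma_i-\theta_i)\,dW_i=\sum_i(\pi_i\sigma_i-\theta_i)\,dW_i . \tag{4.5}
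$$

Neither $Z$ nor $V^\pi$ jumps at events. Therefore $ZV^\pi=\mathcal E(L^h)$ with the bounded integrand $h_i=\pi_i\sigma_i-\theta_i$, and $ZV^\pi$ is a martingale starting at $1$. For any two portfolios it follows that

$$
\mathbf E\big[Z(T)\big(V^\pi(T)-V^\rho(T)\big)\big]=0 .
$$

Since $Z(T)>0$, the almost sure inequality $V^\pi(T)\ge V^\rho(T)$ forces almost sure equality. ∎

The proof also shows that $d\mathbf Q_T=Z(T)\,d\mathbf P$ defines an equivalent probability measure under which every wealth process is a martingale on $[0,T]$.

### 4.5. Some open questions revisited

We comment on three questions from [7, Section 4.6].

(I) *Unbounded portfolios.* Suppose only that $\int_0^T\sum_i\pi_i^2\,dt<\infty$ almost surely. By (4.5), $ZV^\pi$ is still a positive local martingale, so $\mathbf E[Z(T)V^\pi(T)]\le1$. Such a $\pi$ cannot be an arbitrage relative to a bounded portfolio, in particular relative to cash or to the market.

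(II) *Name-dependent coefficients.* We used the dynamics between events only through (3.2). Both theorems therefore hold for any progressively measurable coefficients obeying those bounds.

(III) *Restrictions on splits.* Karatzas and Sarantsev ask whether arbitrage reappears when the frequency of splits or mergers is constrained. We do not address this question.

## Appendix: Arbitrary merger rules

Without Assumption C a merger may raise $\Phi$, but it pays for this by lowering the number of companies.

**Theorem A.1.** *Under Assumptions A and B alone, the conclusions of Theorems 2.1 and 2.2 hold for every $\delta\in(0,1/2)$ and every rule for drawing the pair to be merged.*

*Proof.* Replace $2/3$ by $1/2$ in the definition of $r$. The bound $0\le\Phi\le1$, Lemma 4.2, and the assertion about splits in Lemma 4.3 keep their proofs.

The sum $\mathcal N+\Phi$ does not increase at any event. A split changes the two terms by $+1$ and $-1$. A completed merger lowers $\mathcal N$ by one and raises $\Phi$ by at most one. A suppressed merger changes nothing. Hence

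$$
N_k\le N_0+1+BT+M(T_k)\qquad\text{on }\{T_k\le T\}.
$$

Apply (4.3) to $M(\cdot\wedge T_m)$ and let $m\to\infty$. This gives

$$
\mathbf P\big(\mathcal N^*(T)>N_0+1+BT+u\big)\le e^{-u^2/(2AT)},\qquad u\ge0 .
$$

Thus (4.2) holds, and $\mathcal N^*(T)$ is almost surely finite.

It remains to show that events do not accumulate. Fix $n$, put $\Lambda=\max_{2\le N\le n}\lambda_N$, and let

$$
R_k=\{T_{k+1}\le T,\ N_k\le n,\ \eta_k<\tau_k\}.
$$

An exponential variable $\eta$ of rate $\lambda\ge0$ satisfies $\mathbf P(\eta\le s)=\lambda\,\mathbf E[\eta\wedge s]$ for $0\le s<\infty$. On $\{T_k\le T,\ N_k\le n\}$, apply this to $\eta_k$, conditionally on $(T_k,N_k,\tau_k)$, with $s=\tau_k\wedge(T-T_k)$. There we have $\eta_k\wedge s=T_{k+1}\wedge T-T_k\wedge T$, so

$$
\sum_k\mathbf P(R_k)\le\Lambda\sum_k\mathbf E\big[T_{k+1}\wedge T-T_k\wedge T\big]\le\Lambda T .
$$

Almost surely, then, only finitely many of the $R_k$ occur.

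On $\{T_\star\le T,\ \mathcal N^*(T)\le n\}$, however, infinitely many must occur. Otherwise all but finitely many events would be splits, and $N_k$ would tend to infinity. This event is therefore null for every $n$ and $T$, and $T_\star=\infty$ almost surely. Section 4.4 uses only this fact, (4.2) and (3.2), so it applies unchanged. ∎
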